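\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\set}[2]{\left\{ #1 \ : \ #2 \right\}}

\title{The optimal exponent in uniform sublevel set estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gressman proved uniform sublevel set, oscillatory integral, and multilinear
estimates under a lower bound on an iterated Jacobian determinant, and left
open whether his exponent is the best possible. This paper shows that in every
dimension $d\ge2$ it can be improved for some of his operators. The optimal
exponent is determined for every differential polynomial with constant
coefficients. It is attained with no logarithmic loss, uniformly over Pfaffian
functions of bounded format and over o-minimal families. For subanalytic data,
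it is also shown that restricted weak-type bounds for the multilinear
functionals need only be tested on intervals.
\end{abstract}

\section{Introduction}

A function with a large derivative cannot be small on a large set. Uniform
versions of this principle for a mixed derivative $\partial^\beta F$ on $\R^d$
were established by Carbery, Christ, and Wright \cite{ccw} and, for multilinear
functionals and polynomial $F$, by Phong, Stein, and Sturm \cite{pss}.
Gressman \cite{g} discovered that nonlinear conditions can give faster decay.
His \emph{admissible} operators are generated from the identity by repeatedly
forming Jacobian minors
$\partial(L_1F,\ldots,L_kF)/\partial(x_{i_1},\ldots,x_{i_k})$. If such an
operator $L$ has degree $\alpha$ in $F$ and contains $\beta_i$ derivatives in
$x_i$, he proved for analytic $F$ and closed $D\subset[0,1]^d$ that
\begin{equation}\label{old}
\left|\set{x\in D}{|F(x)|\le\epsilon}\right|
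\le C\epsilon^{\alpha\theta}\Big(\inf_D|LF|\Big)^{-\theta},
\qquad \theta=\frac1{|\beta|+1-\alpha},
\end{equation}
with $C$ uniform over Pfaffian functions of a given format. He obtained
oscillatory and multilinear estimates with the same $\theta$. Scaling does not
determine $\theta$, and the last remark of \cite{g} leaves open whether this
value is the largest possible when $\alpha>1$. (Numbered references to \cite{g}
are to the 2009 arXiv version.)

Later work has taken several directions. Gressman developed related estimates
for Radon-like operators \cite{g2,g3,g5}. Carbery \cite{car} and Chen and Yang
\cite{cy} treated the Hessian under additional hypotheses such as convexity,
and Steinerberger \cite{st} and Green \cite{gr} studied substitutes for
\eqref{old} in the smooth category. Basu, Guo, Zhang, and Zorin-Kranich
\cite{bgzz} reduced oscillatory integral estimates to sublevel set estimates
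for semialgebraic phases. The question of the best $\theta$ appears to have
remained open.

This paper answers the question, for admissible operators and for all other
differential polynomials. The answer is that the worst functions are always
those which vary rapidly across a single curved hypersurface. In what follows,
$F=(F^1,\ldots,F^n)$ may be vector-valued, vectors are measured in the maximum
norm, and $x=(x_1,\hat x)\in\R\times\R^{d-1}$.

\begin{definition}
An operator $L$ is a differential polynomial if $LF$ is a nonconstant real
polynomial in the derivatives $\partial^\gamma F^j$, $|\gamma|\ge1$. It has
type $(\alpha,\beta)$ if each monomial has degree $\alpha_j$ in $F^j$ and
contains $\beta_i$ derivatives in $x_i$, for all $i,j$. For smooth
$a:\R^{d-1}\to\R$ and $\Phi:\R^d\to\R^n$, put
\begin{equation}\label{layer}
F_\tau(x):=\Phi(w),\qquad w:=\big(\tau(x_1-a(\hat x)),\hat x\big).
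\end{equation}
By the chain rule, $LF_\tau(x)=\sum_{k\ge0}\tau^kc_k(w)$, where the $c_k$ are
universal polynomials in the derivatives of $a$ and $\Phi$. The transverse
order $\kappa=\kappa(L)$ is the largest $k$ for which $c_k$ is not the zero
polynomial.
\end{definition}

Thus $\kappa$ is found by a finite computation; it will be seen that
$\kappa\ge1$. The estimates below are uniform over any \emph{tame class}, a
notion defined in section \ref{reducesec}. Examples are a single analytic
function on a compact box, all polynomials of bounded degree, all Pfaffian
functions of bounded format on compact boxes, and any family definable in an
o-minimal structure. In the next three theorems, $L$ is a differential
polynomial, $F$ ranges over a tame class of smooth maps from open sets
$U\subset\R^d$ to $\R^n$, and $C$ depends only on $L$ and the class.

\begin{theorem}[cf.\ Theorem 1 of \cite{g}]\label{subthm}
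For every $\mu>0$,
\[ \left|\set{x\in U\cap[-1,1]^d}{|F(x)|\le1,\ |LF(x)|\ge\mu}\right|
\le C\mu^{-1/\kappa}. \]
In particular, if $n=1$ and $L$ has type $(\alpha,\beta)$, then \eqref{old}
holds with $\theta=1/\kappa$ for all measurable $D\subset U\cap[-1,1]^d$.
\end{theorem}

\begin{theorem}[cf.\ Theorems 2 and 5 of \cite{g}]\label{oscthm}
Let $L$ have type $(\alpha,\beta)$. Suppose that the pairs $(F,D)$ form a tame
class, that $D\subset U\cap[-1,1]^d$, and that $|F^j|\le\epsilon_j$ on $D$ for
$j<n$, where $\epsilon_j>0$. Then for real $\lambda\ne0$,
\[ \left|\int_De^{i\lambda F^n(x)}dx\right|
\le C\Big(\inf_D|LF|\Big)^{-1/\kappa}|\lambda|^{-\alpha_n/\kappa}
\prod_{j<n}\epsilon_j^{\alpha_j/\kappa}. \]
\end{theorem}

\begin{theorem}[cf.\ Theorems 3 and 4 of \cite{g}]\label{multithm}
Let $L$ have type $(\alpha,\beta)$. For any measurable $D\subset U$ and any
Borel sets $E_i,H_j\subset\R$ of finite positive measure,
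\[ \int_D\prod_{i=1}^d\chi_{E_i}(x_i)\prod_{j=1}^n\chi_{H_j}(F^j(x))\,dx
\le C\Big(\inf_D|LF|\Big)^{-1/\kappa}
\prod_{i=1}^d|E_i|^{1-\beta_i/\kappa}\prod_{j=1}^n|H_j|^{\alpha_j/\kappa}. \]
\end{theorem}

\begin{theorem}\label{sharpthm}
There is no $L$ for which $1/\kappa$ can be replaced by a larger number in any
of theorems \ref{subthm}--\ref{multithm}. This remains so for polynomials $F$
and semialgebraic sets $D$ of complexity bounded in terms of $L$.
\end{theorem}

For admissible operators one has $\kappa\le|\beta|+1-\alpha$, and the
inequality can be strict in every dimension $d\ge2$. For example, the operator
$\partial(F_{11},F_{12},F_{22})/\partial(x_1,x_2,x_3)$ has the sharp decay
$\epsilon^{1/2}$, while \eqref{old} gives $\epsilon^{3/7}$. It is the first of
a sequence of admissible operators for which the sharp power of $\epsilon$
tends to $1$, although the power in \eqref{old} stays below $1/2$.

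The multilinear functionals of \cite{g} have, in local coordinates, the form
\[ T(f_1,\ldots,f_m):=\int_D\prod_{j=1}^mf_j(\pi_j(x))\,\rho(x)\,dx. \]
For these, the method also gives a criterion which involves no differential
operator, and which is necessary and sufficient for each individual $T$.

\begin{theorem}\label{testthm}
Let $D\subset\R^d$, $\rho:D\to(0,\infty)$, and $\pi:D\to\R^m$ range over a
globally subanalytic family. There is a constant $C$, depending only on the
family, such that for all Borel sets $E_j\subset\R$ of finite positive measure,
\[ T(\chi_{E_1},\ldots,\chi_{E_m})\le C\sup T(\chi_{I_1},\ldots,\chi_{I_m}), \]
where the supremum is over intervals with $|I_j|=|E_j|$.
\end{theorem}

This applies to analytic data on compact semianalytic sets, and uniformly to
semialgebraic data of bounded complexity. For linear $\pi$, $\rho=1$, and
$D=\R^d$, it holds with $C=1$ by the rearrangement inequality of Brascamp,
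Lieb, and Luttinger \cite{bll}. Testing conditions of another kind, for
Radon--Brascamp--Lieb inequalities, appear in \cite{g4}.

All of the upper bounds come from pointwise inequalities between densities and
Jacobians.

\begin{definition}
Let $B\subset\R^d$, $\rho:B\to(0,\infty)$, and $\pi:B\to\R^m$ be tame. The
density $\rho$ is dominated on $B$ relative to $\pi$ if there are a uniform
constant $C$ and a tame map $g:B\to[-1,1]^q$ such that
\[ \rho\le C\max_h|\det Dh|\quad\mbox{almost everywhere on }B, \]
where $h$ runs over the $d$-tuples of components of $(\pi,g)$. If this holds
using components of $g$ alone, $\rho$ is simply said to be dominated on $B$.
\end{definition}

\begin{theorem}\label{domthm}
In the setting of theorem \ref{subthm}, the constant density $\mu^{1/\kappa}$
is dominated on $\set{x\in U\cap[-1,1]^d}{|F|\le1,\ |LF|\ge\mu}$, uniformly in
$\mu$.
\end{theorem}

\begin{theorem}\label{globalthm}
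Let $B,\rho,\pi$ be tame. If $\rho$ is dominated on
$\set{x\in B}{|\pi(x)-c|\le1}$, uniformly in $c\in\R^m$, then $\rho$ is
dominated on $B$ relative to $\pi$.
\end{theorem}

Section \ref{reducesec} computes examples, proves theorem \ref{sharpthm}, and
deduces theorems \ref{subthm}--\ref{multithm} and \ref{testthm} from theorems
\ref{domthm} and \ref{globalthm}. These last two are proved in sections
\ref{domsec} and \ref{globalsec}. The argument of \cite{g} bounds each
determinant in the construction of $L$ separately, so it does not see
cancellation among them. Here that cancellation is retained by finding, near
one well-chosen point, a single coordinate system of constant Jacobian in which
all the relevant derivatives are bounded.

\section{Reduction to theorems \ref{domthm} and \ref{globalthm}}
\label{reducesec}

\subsection*{Examples and sharpness}

A Jacobian of $d$ functions with respect to $x$ is $\tau$ times their Jacobian
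with respect to the variable $w$ of \eqref{layer}, and the $x_i$ are $O(1)$ as
smooth functions of $w$ when $\tau\to\infty$. Hence a minor formed from
$L_1,\ldots,L_k$ has transverse order at most $1+\sum\kappa(L_i)$, the identity
being given order $0$. By induction, $\kappa\le|\beta|+1-\alpha$ for nonzero
admissible operators. Equality holds for $\partial^\beta$ and for the Hessian
determinant, as one sees from $\Phi=e^{w_1}$ and $a=x_2^2+\cdots+x_d^2$.
Likewise, a nonzero $d$-tree operator $\pi\mapsto\partial^G\pi$ of \cite{g},
with $\omega=dx$, has $\kappa=\beta_i=\#G$ and $\alpha_j=G^{(j)}$. For these
operators, theorems \ref{oscthm} and \ref{multithm} give the estimates of
Theorems 5 and 4 of \cite{g}.

In the next two examples $n=1$, and subscripts on $F$, $\Phi$, and $a$ denote
derivatives. First let $j\ge2$ and $d=j(j+1)/2$, and let $LF$ be the Jacobian
of the $d$ functions $F_{bc}$, $1\le b\le c\le j$. This operator is admissible,
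with $\alpha=d$ and $|\beta|+1-\alpha=2d+1$. For $F=F_\tau$ and $b,c\ge2$, at
points where $\Phi_{11}\ne0$,
\begin{gather*}
F_{11}=\tau^2\Phi_{11},\qquad F_{1b}=-\tau^2a_b\Phi_{11}+\tau\Phi_{1b},\\
F_{bc}-\frac{F_{1b}F_{1c}}{F_{11}}
=-\tau a_{bc}\Phi_1+\Phi_{bc}-\frac{\Phi_{1b}\Phi_{1c}}{\Phi_{11}}.
\end{gather*}
These $d$ functions also have Jacobian $LF$, so $\kappa\le1+2j+(d-j)$. To see
that equality holds, label the last $d-j$ coordinates as $x_{bc}$,
$2\le b\le c\le j$, and take $a=\sum x_{bc}x_bx_c$ and $\Phi=e^{w_1}$. The
leading coefficients $e^{w_1},-a_be^{w_1},-a_{bc}e^{w_1}$ are local coordinates
wherever the matrix $(a_{bc})_{2\le b,c\le j}$ is invertible. The sharp power
of $\epsilon$ is therefore
\[ \frac{d}{d+j+1}\qquad\mbox{in place of}\qquad\frac{d}{2d+1}. \]

Next write $\{P,Q\}=\partial_1P\,\partial_2Q-\partial_2P\,\partial_1Q$ and, for
any $d\ge2$, let
\[ LF=\{P,Q\},\qquad P=\{F_{111},F_{222}\},\qquad Q=\{F_{112},F_{122}\}. \]
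Here $|\beta|+1-\alpha=15$. For $F=F_\tau$, the coefficients of $\tau^7$ in $P$
and $Q$ are $3Z$ and $Z$, where $Z=-a_2^2a_{22}\Phi_{111}\Phi_{1111}$. Hence
$c_{15}=\{3Z,Z\}=0$. For $F=\exp(\tau(x_1+x_2^2/2))$ one finds
$Q=\tau^6(\tau x_2^2-1)F^2$, $P-3Q=6\tau^6F^2$, and $LF=24\tau^{14}x_2F^4$.
Thus $\kappa=14$.

\begin{proof}[Proof of theorem \ref{sharpthm}]
Choose polynomials $a,\Phi$ vanishing at the origin with $c_\kappa(0)\ne0$. Fix
$0<\eta\le1/2$ so that $|\Phi|\le1$, $|a|\le1/2$, and $c_\kappa\ne0$ when
$|w|\le\eta$. For large $\tau$, the set $D_\tau=\set{x}{|w|\le\eta}$ lies in
$[-1,1]^d$ and has measure $(2\eta)^d\tau^{-1}$. On this set, $|F_\tau|\le1$
and $|LF_\tau|\ge c\tau^\kappa$ with $c>0$. Take $\mu=c\tau^\kappa$,
$\lambda=\epsilon_j=1$, and $E_i=H_j=[-1,1]$. In each of the three theorems the
left side is at least $|D_\tau|\cos1$. With $\theta$ in place of $1/\kappa$,
the right side would be $O(\tau^{-\kappa\theta})$. Hence $\theta\le1/\kappa$.
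\end{proof}

\subsection*{Tame classes}

A \emph{datum} is a list, of fixed length, of subsets of fixed Euclidean
spaces. Maps are identified with their graphs. A \emph{formula} is a
first-order formula built from $+$, $\cdot$, $<$, and membership in these sets.

\begin{definition}
A class of data is tame if for each formula $\Psi(t,z)$, with $t$ a single
variable, the set $\set{t\in\R}{\Psi(t,z)}$ is a finite union of points and
intervals, their number being bounded independently of the datum and of the
real parameters $z$. An auxiliary set or map is tame if it is defined, with
arbitrary real parameters, by a formula from a finite list which is the same
for the whole class.
\end{definition}

Throughout, ``uniform'' and ``bounded'' mean independently of the datum and the
parameters. Adjoining tame objects to a tame class gives a tame class. In
particular, translations and dilations of the variables and of the functions
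are harmless.

Definable families in an o-minimal expansion of the real field are tame classes
\cite[Chapter 3]{vdd}. This applies to $\R_{\rm an,exp}$ \cite{dmm}, which
contains the logarithm and all globally subanalytic sets. Next, consider
Pfaffian functions whose chain is defined near a compact box, and restrict them
to that box. The number of components of a set defined by a formula in such
functions is bounded in terms of the formula and the formats \cite{gv,bv}. So
these functions, and the associated semi-Pfaffian sets, form a tame class when
the formats are bounded.

For any tame class, each model of the common theory of its members is an
o-minimal expansion of a real closed field. The basic theorems on such
structures \cite[Chapters 3, 4, 6, 7]{vdd} therefore hold with finitely many
formulas for the whole class, by the compactness theorem. The following will be
used.
\begin{enumerate}
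\item[(T1)] For fixed $k$, a tame set is a union of boundedly many tame $C^k$
cells, on each of which a given tame map is $C^k$. A tame subset of $\R^d$ is
null if and only if it has empty interior, if and only if its dimension is less
than $d$.
\item[(T2)] A point can be chosen from each nonempty fiber of a tame set by a
tame map.
\item[(T3)] Tame sets have boundedly many components. A tame function of one
variable is piecewise monotone and $C^1$, with boundedly many pieces.
\item[(T4)] If $A\ne\emptyset$ is tame, then
$\dim(\overline A\setminus A)<\dim A$. The boundary of a tame subset of $\R^d$
has dimension less than $d$.
\end{enumerate}
Tame maps need not be continuous. By (T1), they may be defined piecewise and
then differentiated piecewise almost everywhere, and ``almost everywhere'' can
be expressed by a formula. Also, the fibers of a tame local diffeomorphism have
bounded cardinality by (T3). Labeling their points in lexicographic order gives
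one more fact.
\begin{enumerate}
\item[(T5)] Up to a set of lower dimension, the domain of a tame local
diffeomorphism is a union of boundedly many disjoint tame open sets on which it
is injective.
\end{enumerate}

\subsection*{The upper bounds}

Suppose $\rho$ is dominated on $B$ relative to $\pi$. By (T1) and (T5), $B$ is,
up to a null set, a union of boundedly many disjoint tame open sets $V$ such
that
\begin{equation}\label{piece}
\rho\le C|\det Dh|\ \mbox{ on }V,\qquad h:V\to h(V)\mbox{ is a diffeomorphism},
\end{equation}
where each component of $h$ either is one of the $\pi_j$ or is bounded by $1$.
Changing variables on each $V$ gives
\begin{equation}\label{unit}
\int_B\prod_{j=1}^m\chi_{E_j}(\pi_j)\,\rho\,dx\le C
\qquad\mbox{whenever }|E_1|=\cdots=|E_m|=1.
\end{equation}
In the same way, a dominated density has bounded integral. Theorem
\ref{subthm} thus follows from theorem \ref{domthm}; for its last assertion,
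replace $F$ by $F/\epsilon$.

\begin{proof}[Proof of theorem \ref{multithm}]
The inequality is invariant under dilations of each $x_i$ and each $F^j$, so
assume $|E_i|=|H_j|=1$. Let $\mu=\inf_D|LF|>0$, $B=\{|LF|\ge\mu\}$,
$\rho=\mu^{1/\kappa}$, and $\pi(x)=(x,F(x))$. Since $L$ commutes with
translations and ignores additive constants, theorem \ref{domthm} supplies the
hypothesis of theorem \ref{globalthm}. Now apply \eqref{unit}.
\end{proof}

\begin{proof}[Proof of theorem \ref{oscthm}]
Rescale the $F^j$ so that $\lambda=\epsilon_j=1$. By theorem \ref{domthm},
applied to $F-(0,\ldots,0,c)$, and theorem \ref{globalthm}, the constant
$\rho=(\inf_D|LF|)^{1/\kappa}$ is dominated on $D$ relative to $F^n$. It
suffices to show that $\int_Ve^{iF^n}\rho\,dx$ is bounded for $V$ as in
\eqref{piece}. This is clear if every component of $h$ is bounded by $1$.
Otherwise one may assume that $h_1=F^n$ and that the other components are
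bounded by $1$. Then
\[ \int_Ve^{iF^n}\rho\,dx
=\int_{[-1,1]^{d-1}}\int_\R e^{is_1}b(s_1,\hat s)\,ds_1\,d\hat s, \]
where $b=(\rho/|\det Dh|)\circ h^{-1}$ on $h(V)$ and $b=0$ elsewhere. The
function $b$ is tame and integrable, and $0\le b\le C$. By (T3) and the second
mean value theorem, the inner integral is bounded uniformly for almost every
$\hat s$.
\end{proof}

\begin{proof}[Proof of theorem \ref{testthm}]
Rescale the $\pi_j$ so that $|E_j|=1$. The cases in which the supremum is $0$
or $\infty$ are trivial, so rescale $\rho$ to make it $1$. The scale factors
become parameters of the family. For $c\in\R^m$, let
$D_c=\set{x\in D}{|\pi(x)-c|\le1}$ and $\rho_d=\rho\chi_{D_c}$, and define
\[ \rho_{i-1}(x_1,\ldots,x_{i-1})=\int_\R\rho_i\,dx_i,\qquad
t_i=\frac1{\rho_{i-1}}\int_{-\infty}^{x_i}\rho_i(x_1,\ldots,x_{i-1},s)\,ds, \]
with $t_i=0$ where $\rho_{i-1}$ is $0$ or $\infty$. This is Knothe's map
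\cite{kn}. It takes values in $[0,1]^d$, and $\det Dt=\rho/\rho_0$ almost
everywhere on $D_c$. Moreover $\rho_0\le2^m$.

Each integral above is the volume of a member of a globally subanalytic family.
Comte, Lion, and Rolin \cite{clr} proved that such a volume is finite on a
globally subanalytic set of parameters, and is there a polynomial in globally
subanalytic functions and their logarithms. (Definability of integrals is used
in a similar way in \cite{bgzz}.) Thus $t$ is definable in $\R_{\rm an,exp}$
jointly in $x$, $c$, and the parameters, and adjoining it to the data gives a
tame class. So $\rho$ is dominated on $D_c$ uniformly in $c$. Theorem
\ref{globalthm} and \eqref{unit} complete the proof.
\end{proof}

\section{Proof of theorem \ref{domthm}}\label{domsec}

Call a map $\phi=(\phi_1,\ldots,\phi_d)$ \emph{triangular} if $\phi_i$ depends
only on the first $i$ variables. For such a map write $J_i=\partial_i\phi_i$,
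so that $\det D\phi=J_1\cdots J_d$. For a map $h$ defined near the origin, put
$\|h\|_r=\max_{|\gamma|\le r}|\partial^\gamma h(0)|$.

The first proposition is a relative of the parametrization lemma of Yomdin and
Gromov \cite{yom,gro}. Inducting on dimension along a definably chosen section
is an idea used in the o-minimal proofs of that lemma \cite{pw,bn}, and the
one-dimensional step is the stopping argument of \cite{g}. The difference here
is that the Jacobian of the chart is prescribed, while its derivatives are
controlled at only one point.

\begin{proposition}\label{chartprop}
Fix positive integers $r,N$. Let $B\subset[-1,1]^d$, $\rho:B\to(0,\infty)$, and
$f:B\to[-1,1]^q$ be tame. For each datum, at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a tame triangular $t:\R^d\to[-1,1]^d$ such that
$\rho\le4^d\prod_i|\partial_it_i|$ almost everywhere on $B$.
\item[(b)] There is a triangular $C^{r+1}$ map $\phi$, from a neighborhood of
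$0$ into an open subset of $B$ on which $f$ is $C^{r+1}$, such that all $J_i$
are positive, $(\rho\circ\phi)\det D\phi$ is a constant greater than $1$, and
\[ \|\phi\|_r\le1,\qquad\|f\circ\phi\|_r\le1,\qquad
\|J_i^{1/N}\|_r\le1\quad(i=1,\ldots,d). \]
\end{enumerate}
\end{proposition}

\begin{proof}
Note first that by (T3), any tame triangular $t$ with values in $[-1,1]^d$
satisfies $\int|\partial_it_i|\,dx_i\le C$. Integrating in $x_j,\ldots,x_1$ in
turn gives
\begin{equation}\label{mass}
\int_{\R^j}\prod_{i\le j}|\partial_it_i|\le C,\qquad j\le d.
\end{equation}

The proof is by induction on $d$. When $d=0$, the space is a point of mass one,
and the alternatives read $\rho\le1$ and $\rho>1$. Let $d\ge1$ and write
$x=(x',x_d)$. Include the coordinate functions among the components of $f$.
After discarding a null set, $B$ is open and $\rho,f$ are $C^{2r+2}$. Put
$X=\rho^{-1}\partial_d$. For $M>0$, call a point of $B$ \emph{$M$-good} if at
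that point
\begin{equation}\label{good}
|(MX)^kf|\le1\quad\mbox{and}\quad|(MX)^k(M/\rho)^{1/N}|\le1,\qquad0\le k\le r.
\end{equation}
Every point is $M$-good for some $M$, and remains so when $M$ decreases. For
$x'$ in the projection $B'$ of $B$, let $M_*(x')\in(0,\infty]$ be the supremum
of those $M$ for which some point over $x'$ is $M$-good. Set $\rho'=M_*/2$
where $M_*$ is finite, and $\rho'=H$ elsewhere, $H>0$ being a parameter.

By (T2), there is a tame function $y$ such that $(x',y(x'))$ is
$\rho'(x')$-good. Let $f'(x')$ be the list of all the quantities inside the
absolute values in \eqref{good}, evaluated at this point with $M=\rho'(x')$.
Then $|f'|\le1$. Discard a null set so that $B'$ is open and $\rho',y$ are
$C^{r+1}$, and apply the induction hypothesis to $(B',\rho',f')$. If
$\{M_*=\infty\}$ has positive measure, take $H$ so large that (a) for $\rho'$
would contradict \eqref{mass}. This is possible because the constant there does
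not depend on the parameter $H$.

Suppose that (a) holds for $\rho'$, with functions $t_1,\ldots,t_{d-1}$. Then
$M_*$ is finite almost everywhere. Where it is finite, put $M=4\rho'(x')$, and
note that multiplication by $M$ commutes with $X$. No point $x$ over $x'$ is
$M$-good. If $M/\rho(x)>1$, let $h=x_d$. Otherwise \eqref{good} holds at $x$
for $k=0$; consider the least $k$ for which it fails, and let $h$ be the
corresponding scalar function with index $k-1$. In both cases $h$ comes from a
fixed finite list of tame functions, and
\[ |h(x)|\le1<|MXh(x)|. \]
Define $t_d(x)=h(x)$, using the first $h$ in the list with this property, and
set $t_d=0$ at all remaining points. Then $\rho\le4\rho'|\partial_dt_d|$ almost
everywhere on $B$, which gives (a).

Suppose instead that (b) holds for $\rho'$, with a map $\phi'$. Define
$\phi(u)=(\phi'(u'),\phi_d(u))$ near $0$ by solving
\[ \frac{\partial\phi_d}{\partial u_d}
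=\frac{\rho'(\phi'(u'))}{\rho(\phi'(u'),\phi_d)},\qquad
\phi_d(u',0)=y(\phi'(u')). \]
Then $(\rho\circ\phi)\det D\phi=(\rho'\circ\phi')\det D\phi'$ is a constant
greater than $1$. Also $J_d=(\rho'/\rho)\circ\phi$, and $\phi$ carries
$\partial/\partial u_d$ to $\rho'X$. Hence, for $k\le r$, the restrictions of
$\partial_d^k(f\circ\phi)$ and $\partial_d^kJ_d^{1/N}$ to $u_d=0$ consist of
components of $f'\circ\phi'$. Since $\|f'\circ\phi'\|_r\le1$, it follows that
$\|f\circ\phi\|_r\le1$ and $\|J_d^{1/N}\|_r\le1$. The bound for $\phi$ is part
of the bound for $f\circ\phi$, and the $J_i$ with $i<d$ are those of $\phi'$.
This gives (b).
\end{proof}

It remains to estimate $LF$ in a chart of the kind given by (b). From now on,
$r$ is the highest order of a derivative occurring in $L$. The definition of
$\kappa$ deals directly with charts that degenerate in only one direction.

\begin{proposition}\label{rankprop}
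Let $\phi$ and $g$ be smooth maps from a neighborhood of $0\in\R^d$ to $\R^d$
and $\R^n$. Suppose that
\[ \delta:=\det D\phi(0)\ne0,\qquad
\Delta:=\det\big(\partial_j\phi_i(0)\big)_{2\le i\le d,\ 1\le j\le d-1}\ne0, \]
and put $\ell=\log(\delta^{-1}\det D\phi)$. Then
$\delta^\kappa L(g\circ\phi^{-1})(\phi(0))$ is a universal polynomial in
$\Delta^{-1}$ and finitely many derivatives of $\phi$, $g$, and $\ell$ at $0$.
(If $d=1$, then $\Delta=1$.)
\end{proposition}

\begin{proof}
Assume $\phi(0)=0$ and $g(0)=0$. Call a germ \emph{regular} if each of its
Taylor coefficients is a polynomial of the stated kind. Regularity is preserved
by sums, products, differentiation, integration from $0$, and composition with
regular germs vanishing at $0$. It is also preserved by inversion of a germ
fixing $0$ whose Jacobian there is $\pm\Delta^{\pm1}$.

The map $u\mapsto v=(u_d,\phi_2(u),\ldots,\phi_d(u))$ has Jacobian $\pm\Delta$
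at $0$, so its inverse $\chi$ is regular. One has
$\phi(\chi(v))=(\psi(v),\hat v)$, and taking Jacobians gives
$\partial_1\psi=\delta e^{\ell\circ\chi}\det D\chi$. Therefore
$\psi(v)=a(\hat v)+\delta b(v)$, where
\[ a(\hat v)=\phi_1(\chi(0,\hat v)),\qquad
b(v)=\int_0^{v_1}\big(e^{\ell\circ\chi}\det D\chi\big)(s,\hat v)\,ds \]
are regular. The map $v\mapsto w=(b(v),\hat v)$ has Jacobian $\pm\Delta^{-1}$
at $0$, so the germ $\Phi$ defined by $\Phi(w)=g(\chi(v))$ is regular. Finally,
\[ g\circ\phi^{-1}(x)=\Phi\big(\delta^{-1}(x_1-a(\hat x)),\hat x\big). \]
The quantity in question is thus $\sum_{k\le\kappa}\delta^{\kappa-k}c_k(0)$,
and $\delta$ is a polynomial in the derivatives of $\phi$.
\end{proof}

In a general chart $\Delta$ may be small or zero. The next proposition shows
that degeneration in several directions nevertheless costs nothing more.

\begin{proposition}\label{algprop}
There are $N$ and $C$, depending only on $L$, with the following property. Let
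$\phi$ and $g$ be $C^{r+1}$ near $0$, with $\phi$ triangular, all $J_i>0$, and
$\det D\phi$ equal to a constant $\delta$. If $\|\phi\|_r$, $\|g\|_r$, and all
$\|J_i^{1/N}\|_r$ are at most $1$, then
\[ |L(g\circ\phi^{-1})(\phi(0))|\le C\delta^{-\kappa}. \]
\end{proposition}

\begin{proof}
Any triangular map with all $J_i>0$, whether or not its Jacobian is constant,
can be written as
\begin{equation}\label{param}
\phi_i(u)=y_i(u_1,\ldots,u_{i-1})
+\sigma_i\int_0^{u_i}e^{\ell_i(u_1,\ldots,u_{i-1},s)}\,ds,
\end{equation}
where $\sigma_i=J_i(0)$ and $\ell_i=\log(J_i/\sigma_i)$. Regard the $\sigma_i$
and the derivatives of $y_i,\ell_i,g$ at $0$, of orders $1$ to $r$, as
independent variables. By the chain rule,
\[ R:=(\sigma_1\cdots\sigma_d)^\kappa L(g\circ\phi^{-1})(\phi(0)) \]
is a polynomial in these variables and the $\sigma_i^{-1}$. Apply proposition
\ref{rankprop} with $y_i,\ell_i,g$ polynomials of degree at most $r$. For some
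integer $K$ and some polynomial $P$, it gives
\begin{equation}\label{identity}
\Delta^KR=P\big(\mbox{derivatives at $0$ of }\phi,\ g,\
\ell_1+\cdots+\ell_d\big).
\end{equation}
This holds on a nonempty open set of the variables, and hence identically. By
\eqref{param}, the right side is a polynomial in the variables.

The polynomial $\Delta$ does not involve the $\ell_i$. When all $\sigma_i$
vanish it equals $\prod_{i\ge2}\partial_{i-1}y_i(0)$, which is not the zero
polynomial. So no $\sigma_i$ divides $\Delta$, and \eqref{identity} shows that
$R$ contains no negative powers of any $\sigma_i$. Write
\[ R=\sum_\nu\sigma^\nu R_\nu, \]
where $\nu$ runs over finitely many multiindices and $R_\nu$ is a polynomial in
the other variables.

Fix $\nu$, let $S=\set{i}{\nu_i>0}$, and set $\sigma_i=0$ in \eqref{identity}
for all $i\notin S$. Then $\Delta$ is still a nonzero polynomial, and the
derivatives of $\phi$ no longer involve the $\ell_i$ with $i\notin S$. So this
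specialization of $R$, and with it the coefficient $R_\nu$, \emph{depends on
the $\ell_i$ with $i\notin S$ only through their sum}.

Now let $\phi$ and $g$ satisfy the hypotheses. The derivatives of $y_i$ and $g$
are bounded by $1$, and $0<\sigma_i\le1$. Since $\ell_i$ differs from
$N\log J_i^{1/N}$ by a constant, $\|\ell_i\|_r\le C_N\sigma_i^{-r/N}$. Since
the Jacobian is constant, $\ell_1+\cdots+\ell_d=0$. If $S$ omits some index,
let $k$ be the largest one omitted. Replace $\ell_k$ by
\[ \sum_{i\notin S}\ell_i=-\sum_{i\in S}\ell_i, \]
which depends only on $u_1,\ldots,u_k$, and replace the other $\ell_i$ with
$i\notin S$ by zero. The value of $R_\nu$ does not change. All its arguments
are now at most $C_Ns^{-r/N}$ in size, where $s=\prod_{i\in S}\sigma_i\le1$.
Hence
\[ |\sigma^\nu R_\nu|\le C_N\,s^{1-r(\deg R)/N}, \]
which is bounded once $N\ge r\deg R$ is fixed. Summing over $\nu$ finishes the
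proof.
\end{proof}

Take for $\phi$ the dilation of the $i$-th coordinate by $\delta\to0$, and for
$g$ a generic polynomial with small coefficients. Proposition \ref{algprop}
then shows that no monomial of $L$ contains more than $\kappa$ derivatives in
$x_i$. In particular $\kappa\ge1$, and $\beta_i\le\kappa$ if $L$ has type
$(\alpha,\beta)$.

To prove theorem \ref{domthm}, let $B$ be the set in its statement and take
$N,C$ from proposition \ref{algprop}. Apply proposition \ref{chartprop} with
$f=F$ and the constant density $\rho=(\mu/C)^{1/\kappa}$. In case (b), the
Jacobian of $\phi$ is a constant $\delta>1/\rho$. Proposition \ref{algprop}
with $g=F\circ\phi$ then gives $|LF(\phi(0))|\le C\delta^{-\kappa}<\mu$,
contrary to $\phi(0)\in B$. So (a) holds, and the theorem follows. \qed

\section{Proof of theorem \ref{globalthm}}\label{globalsec}

Domination, relative or not, passes to tame subsets and to unions of boundedly
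many tame sets. It is also invariant under tame $C^1$ changes of variables,
with $\rho$ transforming as a density. The next proposition makes it possible
to restrict domination to fibers.

\begin{proposition}\label{triprop}
If $\rho$ is dominated on $B$, there is a tame triangular
$t:\R^d\to[-1,1]^d$ with $\rho\le C\prod_i|\partial_it_i|$ almost everywhere on
$B$.
\end{proposition}

\begin{proof}
The substitution $x_i\mapsto x_i/\sqrt{1+x_i^2}$ reduces matters to
$B\subset[-1,1]^d$. Discard a null set so that $\rho\le C_0\max_h|\det Dh|$
everywhere on $B$, where $h$ runs over $d$-tuples of components of a tame $g$
with $|g|\le1$. Apply proposition \ref{chartprop} to the density
$\rho/(C_0d!)$, with $f=g$ and $r=N=1$. Case (b) would give
$d!<\max_h|\det D(h\circ\phi)(0)|\le d!$. So (a) holds.
\end{proof}

The theorem is proved, for all tame classes, by induction on $j=\dim\pi(B)$. If
$j=0$, then $\pi(B)$ has bounded cardinality and the conclusion is immediate.
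Let $j\ge1$.

Neither the hypothesis nor the conclusion is affected if $\pi$ is replaced by a
tame $\tilde\pi$ with $|\pi-\tilde\pi|\le A$, for a uniform constant $A$. For
the hypothesis, cover a cube of side $2A+2$ by cubes of side $2$. For the
conclusion, adjoin $(\pi-\tilde\pi)/A$ to $g$ and expand the determinants. By
(T2) and the induction hypothesis, it follows that
\begin{quote}
$(*)$ the conclusion holds on any tame subset of $B$ whose image under $\pi$
lies within a bounded distance of a tame set of dimension less than $j$.
\end{quote}

The first step is to put $\pi$ in a normal form, using an elementary version of
Kurdyka's decomposition \cite{kur}. Divide the $j$-dimensional $C^1$ cells of
$\pi(B)$ according to which $j\times j$ minor of a tangent frame is largest in
absolute value. By Cramer's rule and (T5), $\pi(B)$ is the union of a set of
dimension less than $j$ and boundedly many sets which, after permuting
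coordinates, have the form
\[ \Gamma=\set{(s,\psi(s))}{s\in W}. \]
Here $W\subset\R^j$ is open, and $\psi$ is $C^1$ with first partial derivatives
bounded by $1$. By $(*)$, one may assume that $\pi(B)\subset\Gamma$. One may
also assume that $B$ is open and $\pi$ is $C^d$. By Sard's theorem and (T1),
$(*)$ disposes of the set where $(\pi_1,\ldots,\pi_j)$ is not a submersion. On
the remainder, complete these functions to a coordinate system using $d-j$ of
the $x_i$, subdividing by (T5). It is therefore enough to treat the case
\[ B\subset W\times\R^{d-j},\qquad\pi(s,y)=(s,\psi(s)). \]

Let $Q\subset W$ be a closed cube of side $1$. The oscillation of $\pi$ over
$Q$ is bounded, so by hypothesis $\rho$ is dominated on
$B\cap(Q\times\R^{d-j})$, uniformly in $Q$. Take $t$ as in proposition
\ref{triprop}. The product $\prod_{i\le j}|\partial_it_i|$ depends only on $s$,
and has bounded integral by \eqref{mass}. By Chebyshev's inequality and
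Fubini's theorem, there is an $s\in Q$ such that
\begin{equation}\label{fiber}
\rho(s,y)\le C_1|\det Dh(y)|\quad\mbox{for almost every $y$ with }(s,y)\in B,
\end{equation}
where $h=(t_{j+1},\ldots,t_d)(s,\cdot)$. (If $j=d$, this reads
$\rho(s)\le C_1$.) The constant $C_1$ is uniform, and $h$ is defined, with
parameters, by a formula from a fixed finite list.

Let $Y$ be the set of all $s\in W$ for which some formula in this list, with
some parameters, defines a map $h:\R^{d-j}\to[-1,1]^{d-j}$ satisfying
\eqref{fiber}. The set $Y$ is tame. Use (T2) to choose the formula and the
parameters as tame functions of $s\in Y$. This gives a tame map $g(s,y)$,
bounded by $1$, such that
\[ \rho\le C_1|\det D_yg|=C_1|\det D(\pi_1,\ldots,\pi_j,g)| \]
almost everywhere on $B\cap(Y\times\R^{d-j})$. So the conclusion holds on this
part of $B$.

By construction, $Z=W\setminus Y$ contains no closed cube of side $1$. Given
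$s\in Z$, a nearest point $s^*$ of $\partial Z$ therefore satisfies
$|s-s^*|\le1$. The segment from $s$ to $s^*$ lies in $W$, except possibly for
$s^*$ itself. Along it $\psi$ is Lipschitz with constant at most $j$, and so
has a limit at $s^*$. Consequently $(s,\psi(s))$ lies within distance $j$ of
\[ (\overline\Gamma\setminus\Gamma)\ \cup\
\set{(s',\psi(s'))}{s'\in W\cap\partial Z}. \]
By (T4), this set has dimension less than $j$. Thus $(*)$ applies to
$B\cap(Z\times\R^{d-j})$, and the induction is complete. \qed

\section{Final remarks}

\begin{enumerate}
\item Theorem \ref{subthm} also settles the scalar problem with several
simultaneous conditions $|L_iF|\ge\mu_i$. The sharp bound for large $\mu_i$ is
$C\min_i\mu_i^{-1/\kappa(L_i)}$, because a generic pair $(a,\Phi)$ in the proof
of theorem \ref{sharpthm} works for finitely many operators at once.

\item By the layer-cake formula, theorem \ref{multithm} is equivalent to a
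bound on a product of Lorentz spaces $L^{p,1}$, which is the form used in
\cite{g}. These cannot in general be replaced by Lebesgue spaces, even for the
functions of the $x_i$ alone. For the Hessian determinant in the plane,
$\kappa=3$ and $p_1=p_2=3$. If $F=x_1x_2$ and
$f(t)=t^{-1/3}\chi_{[1/A,A]}(t)$, then for large $A$ one has
$\int_{|F|\le1}f(x_1)f(x_2)\,dx\ge c\log A$, whereas
$\|f\|_3^2=(2\log A)^{2/3}$.

\item Some finiteness hypothesis such as tameness is needed, as the example
$N^{-1}e^{x_1}\sin Nx_2$ from \cite{g} shows. Optimality is meant in the sense
of the question in \cite{g}, where $D$ varies together with $F$. No claim of
optimality is made for the different problem in which $|LF|\ge1$ is required on
the whole cube.

\item Subanalyticity enters theorem \ref{testthm} only through the tameness of
Knothe's map. Whether that theorem holds for every tame class is not decided
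here. Theorems \ref{subthm}--\ref{multithm} avoid this issue because
proposition \ref{chartprop} uses the tame function $M_*$ in place of the mass
of a fiber.
\end{enumerate}

\end{document}
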